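# Cutting along a trip: a short proof of the clasped web basis theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Enugandla and Gaetz proved that, for $r\le 4$, the fully reduced $U_q(\mathfrak{sl}_r)$ basis webs that survive clasping form a basis of the clasped invariant space. They characterized these webs by cut paths and by trips. We give a short proof of the full theorem. If a trip returns to a clasp, then a cut alongside such a trip kills the web. A dimension count, done for one clasp at a time, shows that there are no other relations.

## 1. Introduction

### 1.1. Setting

Fix $r\in\{2,3,4\}$. Let $V(\lambda)$ be the irreducible type 1 module of $U_q(\mathfrak{sl}_r)$ over $\mathbb C(q)$ with highest weight $\lambda$, and put $\operatorname{Inv}(M)=\operatorname{Hom}_{U_q(\mathfrak{sl}_r)}(M,\mathbb C(q))$. Let $\varepsilon_1,\dots,\varepsilon_r$ be the weights of the vector representation. The fundamental weights $\omega_a=\varepsilon_1+\dots+\varepsilon_a$ satisfy
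$$\langle\omega_a,\omega_b\rangle=\min(a,b)-ab/r .$$
If $\mu\ge\lambda$ in dominance order, then $\langle\mu,\xi\rangle\ge\langle\lambda,\xi\rangle$ for every dominant $\xi$.

**Webs.** A *web* $W$ is a properly black–white coloured graph embedded in a disk. An edge has multiplicity 1 (a *simple edge*) or, when $r=4$, possibly 2 (an *hourglass*). A simple edge is drawn as one *strand*, and an hourglass as two strands that cross once. Each internal vertex meets $r$ strands.

The boundary vertices $b_1,\dots,b_n$ are in clockwise order, and each meets one edge. If that edge has multiplicity $m$, the *type* $a_j$ of $b_j$ is $m$ for black $b_j$ and $r-m$ for white $b_j$. The web defines an invariant
$$[W]\in X:=\operatorname{Inv}\big(V(\omega_{a_1})\otimes\dots\otimes V(\omega_{a_n})\big).$$
As in [EG], boundary vertices on hourglasses are taken to be black. Splitting each of them into two boundary vertices with simple edges gives the *oscillization* $W^\circ$.

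By a *reduced* web we mean:

- for $r=2$, a noncrossing matching, with black ends and one white vertex on each arc;
- for $r=3$, a non-elliptic web [K];
- for $r=4$, a contracted fully reduced hourglass plabic graph [G1].

For $r=4$, reduced webs fall into move-equivalence classes, and the *basis webs* are the "top" members of these classes. For $r\le3$, equivalence means equality and every reduced web is a basis web. Section 2 states what we need about these notions.

**Trips.** For $1\le k<r$, a $\mathrm{trip}_k$ starts on a boundary strand. It takes the $k$-th leftmost strand at each white vertex and the $k$-th rightmost at each black vertex, until it reaches the boundary. Its reverse is a $\mathrm{trip}_{r-k}$. A *bounce* leaves along one strand of a boundary hourglass and comes straight back along the other. Bounces are trips of $W^\circ$, but are not counted as trips of $W$. A trip *returns to* $I\subseteq[n]$ if both its ends lie in $\{b_j:j\in I\}$.

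**Clasps.** For an interval $I\subseteq[n]$, put $\lambda_I=\sum_{j\in I}\omega_{a_j}$. The module $V_I=\bigotimes_{j\in I}V(\omega_{a_j})$ contains $V(\lambda_I)$ exactly once. So a partition $C$ of $[n]$ into intervals, called *clasps*, gives a surjective restriction map
$$\pi_C:X\longrightarrow\operatorname{Inv}\Big(\bigotimes_{I\in C}V(\lambda_I)\Big).$$

An *$I$-cut path* is an arc $\gamma$, transverse to $W$, that separates the boundary vertices indexed by $I$ from the others. Its weight $\operatorname{wt}\gamma$ is a sum over its crossings with edges. Crossing an edge of multiplicity $m$ contributes $\omega_m$ if the black end points to the side of $I$, and $\omega_{r-m}$ otherwise. The path that hugs the boundary has weight $\lambda_I$. The web is *non-convex* if $\operatorname{wt}\gamma\ge\lambda_I$ for every clasp $I$ and every $I$-cut path $\gamma$.

> **Theorem** (Enugandla–Gaetz [EG, Theorem 1.1]). Let $r\in\{2,3,4\}$, and let the types $a_j$ and the clasps $C$ be arbitrary. For a basis web $W$, the following are equivalent:
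>
> 1. $\pi_C[W]\neq0$;
> 2. $W$ is non-convex;
> 3. no trip of $W$ starts and ends in the same clasp.
>
> The clasped invariants $\pi_C[W]$ of these webs form a basis of $\operatorname{Inv}\big(\bigotimes_{I\in C}V(\lambda_I)\big)$.

### 1.2. Previous work and what is new

For $r\le3$, the basis statement and the equivalence of (1) and (2) are due to Kuperberg [K]. According to [EG], Catania, Kim and Pfannerer obtained criterion (3) for $r\le 3$ independently.

For $r=4$, the only proof I know is that of [EG]. It first treats clasps whose types are sorted, by a case analysis of the $\mathfrak{sl}_4$ growth rules and a bijection with Littlewood–Richardson tableaux. It then reaches general clasps through a swap bijection on move classes. Constructing that bijection requires normal forms for six-vertex configurations and a study of reduced sequences of moves. One must also check that moves and swaps preserve non-convexity.

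What is new here is the proof, which needs none of these steps. It rests on two observations.

- **A returning trip yields a cut path directly** (Proposition 3). We cut alongside the trip and count strands. The web is never modified, and the order of the types plays no role.
- **Clasps can be treated one at a time** (Section 4). The clasp projectors commute, so $\ker\pi_C$ is the sum of their kernels. For one clasp, the dimension count is just Pieri's rule.

Lemma 4 is Kuperberg's standard argument, also used in [EG]. The idea of counting lattice words, and the link between returning trips and the word on the first clasp, come from [EG]. We use no result proved in [EG]. Their auxiliary Theorems 1.2 and 1.3, on sorted clasps and swaps, are neither needed nor reproved.

## 2. Background on unclasped webs

We use three published facts, none of which involves clasps or cut paths. They are also part of the background recalled in [EG, §2 and §8].

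**Fact A** ([K] for $r\le3$; [G1, Theorem A] for $r=4$). *Let $\mathcal B$ consist of one basis web from each equivalence class of reduced webs of the given type. Then $([W])_{W\in\mathcal B}$ is a basis of $X$.*

This is the fully reduced web basis. The choice of $\mathcal B$ is arbitrary, so it suffices to prove the Theorem for $W\in\mathcal B$.

For a boundary vertex $p$ of $W^\circ$, let $d(p)$ count those of its $r-1$ trips that end at an earlier boundary vertex. Give $p$ the weight $\varepsilon_{1+d(p)}$ if it is black, and $-\varepsilon_{r-d(p)}$ if it is white. Let $\nu_j(W)$ be the total weight of the one or two vertices coming from $b_j$. The sequence $\nu(W)$ is the boundary word of the separation labelling of [G1].

**Fact B** ([G1, Theorem B and §4] for $r=4$; [G1, §9] for $r\le3$). *If $W$ is reduced, then each $\nu_j(W)$ is a weight of $V(\omega_{a_j})$, all partial sums $\nu_1+\dots+\nu_j$ are dominant, and the total sum is $0$. The sequence $\nu(W)$ determines the equivalence class of $W$.*

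For $r=2$ this is the usual bijection with Dyck paths. For $r=3$ it is the Khovanov–Kuperberg bijection [KK], whose description by trips goes back to Hopkins and Rubey [HR].

**Fact C** (monotonicity, [G1, §3]). *Let $r=4$ and let $W$ be reduced. Then the following hold in $W^\circ$.*

- *A $\mathrm{trip}_2$ walk, started on any strand, never closes up or revisits a vertex.*
- *Two $\mathrm{trip}_2$'s that are distinct up to reversal meet at most once. Running together along hourglasses counts as one meeting.*
- *The vertices common to a $\mathrm{trip}_1$ and a $\mathrm{trip}_2$ are consecutive along both.*

Number the strands at each internal vertex cyclically by $\mathbb Z/r$, clockwise at white vertices and counterclockwise at black ones. A $\mathrm{trip}_k$ that enters by strand $x$ leaves by strand $x+k$. Because of the twist, hourglass strands numbered $x,x+1$ at one end are numbered $y+1,y$ at the other. Hence a $\mathrm{trip}_1$ never turns back along an hourglass. It takes the leftmost *edge* at each white vertex and the rightmost *edge* at each black vertex.

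Call a trip **straight** if it is a $\mathrm{trip}_{\lfloor r/2\rfloor}$. Up to reversal, the only trips that are not straight are the $\mathrm{trip}_1$'s for $r=4$. Paths and intersections will be taken in the underlying graph, where an hourglass is a single edge. A path has no repeated vertex.

**Lemma 1.** *In a reduced web, each strand is traversed by exactly one straight trip in each direction. Every trip is a path. A straight trip meets any other trip in a connected (possibly empty) subgraph.*

*Proof.* The turning rules are reversible. So the first assertion says only that no straight walk closes up. The case $r=2$ is clear.

Let $r=3$. Give the dual complex of $W$ the metric in which each triangle is equilateral with side 1. Internal faces of $W$ have at least six sides, and so this complex is CAT(0) [FKK, §1.4]. Draw each trip through the midpoints of the dual edges it crosses. It turns alternately left and right, so it is the midline of a straight strip of triangles, and hence a local geodesic.

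In a CAT(0) space, local geodesics are geodesics, and geodesics are unique [BH, Proposition II.1.4]. So no such curve closes up or meets itself. Two of them that are distinct up to reversal share no segment, so they meet in at most one point. Any two midsegments of a triangle meet. Thus no trip revisits a vertex, and two trips distinct up to reversal have at most one edge, with its ends, in common.

Let $r=4$, and work first in $W^\circ$. Fact C gives the assertions that involve only straight trips. An edge with both ends on a straight trip $\sigma$ belongs to $\sigma$, since otherwise a straight trip through that edge would meet $\sigma$ twice. By the last part of Fact C, a $\mathrm{trip}_1$ therefore runs along $\sigma$ from its first visit to $\sigma$ until its last. As it never turns back, it meets $\sigma$ in a subpath and visits no vertex of $\sigma$ twice. Every vertex lies on some $\sigma$, so the $\mathrm{trip}_1$ is a path.

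These conclusions pass to $W$, because the two halves of a split vertex have the same neighbour and the only path joining them is a bounce. ∎

## 3. Cutting along a trip

In this section $W$ is reduced. By Lemma 1, a trip $\ell$ divides the disk into two sides. A *side edge* of $\ell$ is an edge that meets $\ell$ but does not belong to it.

**Lemma 2.** *Suppose a straight trip $\sigma$ reaches a trip $\ell$ along a side edge. Then $\sigma$ either follows $\ell$ to one of its endpoints, or leaves $\ell$ on the opposite side.*

*Proof.* For $r=2$ there are no side edges. Otherwise, assume that both ends of the subpath $\sigma\cap\ell$ are internal vertices. We must show that $\sigma$ changes sides.

Suppose $r=4$ and $\ell$ is straight. The two trips cross at each common vertex. Each common edge is an hourglass, inside which they cross again. If they share $h$ edges, they cross $2h+1$ times, so $\sigma$ changes sides.

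In the remaining cases we may reverse $\ell$ to make it a $\mathrm{trip}_1$. Its side edges then lie on its right at white vertices, and on its left at black vertices. So it suffices to show that the two ends of $\sigma\cap\ell$ have different colours. At each internal vertex of $\ell$, number the strands so that $\ell$ enters by $0$ and leaves by $1$.

For $r=3$, the trip $\sigma$ enters by $2$ and leaves by $0$. It then enters the preceding vertex of $\ell$ by $1$ and leaves by $2$. So $\sigma\cap\ell$ is one edge, as required.

For $r=4$, call $\sigma$ *even* at a vertex of $\ell$ if it uses strands $0,2$ there, and *odd* if it uses $1,3$. Take an edge $v\to v'$ of $\ell$ between internal vertices. Strand $1$ at $v$ is strand $0$ at $v'$. If the edge is an hourglass, its other strand is $2$ at $v$ and $3$ at $v'$. Also, an odd trip uses the outgoing strand of $\ell$, and an even trip uses the incoming one. This proves the following for every straight trip $\sigma$ that meets $\ell$.

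> **(P)** Along $\sigma\cap\ell$, read in the direction of $\ell$, the parity of $\sigma$ alternates. It is odd at the first vertex if that vertex is internal, and even at the last vertex if that vertex is internal.

Colours alternate too, so the two ends have different colours. ∎

**Proposition 3.** *If some trip returns to an interval $I$, then there are an $I$-cut path $\gamma$ and a dominant weight $\xi$ with $\langle\operatorname{wt}\gamma,\xi\rangle<\langle\lambda_I,\xi\rangle$. In particular, $\operatorname{wt}\gamma\not\ge\lambda_I$.*

*Proof.* Choose a trip $\ell$ that returns to $I$, and choose it straight if possible. Let its ends be $b_i$ and $b_j$ with $i<j$, and put $J=\{i,\dots,j\}\subseteq I$. Call the side of $\ell$ containing the clockwise boundary arc from $b_i$ to $b_j$ *inner*, and the other side *outer*.

Let $\delta$ be the $J$-cut path that runs alongside $\ell$ on the outer side. It crosses exactly the outer side edges. Extend $\delta$ to an $I$-cut path $\gamma$ by hugging the boundary along $I\setminus J$. Then
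$$\operatorname{wt}\gamma-\lambda_I=\operatorname{wt}\delta-\lambda_J,$$
so it suffices to compare $\operatorname{wt}\delta$ with $\lambda_J$.

Put $\eta=\omega_{\lfloor r/2\rfloor}+\omega_{\lceil r/2\rceil}$, so that $\langle\omega_a,\eta\rangle=\min(a,r-a)$. Then $\langle\operatorname{wt}\delta,\eta\rangle$ counts the strands of the outer side edges, and $\langle\lambda_J,\eta\rangle$ counts the boundary strands at $b_i,\dots,b_j$.

By Lemma 1, a straight trip that leaves $\ell$ never meets it again. Hence:

> **(T)** A straight trip that leaves $\ell$ on the inner side, or follows $\ell$ to an endpoint, ends at one of $b_i,\dots,b_j$.

For each strand of each outer side edge, take the straight trip that runs along it towards $\ell$. These trips are distinct, since each arrives at $\ell$ only once. By Lemma 2 and (T), they all end at $b_i,\dots,b_j$, and distinct straight trips end on distinct boundary strands. Therefore
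$$\langle\operatorname{wt}\delta,\eta\rangle\le\langle\lambda_J,\eta\rangle. \tag{$*$}$$

*Case 1: $\ell$ is straight.* Then $\ell$ is one more straight trip that ends at $b_i,\dots,b_j$, and it was not counted. So $(*)$ is strict, and we take $\xi=\eta$. This finishes the proof for $r\le3$.

*Case 2: $r=4$ and no straight trip returns to $I$.* We may assume that $\ell$ is a $\mathrm{trip}_1$. Let $b$ be its starting vertex and $v$ the next vertex. The vertex $v$ is internal, since otherwise a straight trip would run from $b$ to $v$ and return to $I$.

The straight trip that starts from $b$ on the same strand as $\ell$ is even at $v$. It does not return to $I$, so by (T) it leaves $\ell$ on the outer side. By (P), it does so at a vertex of the same colour as $v$. Thus *the outer side edges are exactly the side edges at vertices of the colour opposite to that of $b$.*

If $b$ were on an hourglass, the other straight trip from $b$ would be odd at $v$. By (P), it could leave $\ell$ only at a vertex of the colour of $b$, hence on the inner side. By (T) it would return to $I$, which is excluded. So *$b$ is on a simple edge.*

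We now use the following pairings.

| | $\omega_1$ | $\omega_2$ | $\omega_3$ |
|---|---|---|---|
| $\langle\,\cdot\,,\eta\rangle$ | 1 | 2 | 1 |
| $\langle\,\cdot\,,4\omega_1\rangle$ | 3 | 2 | 1 |
| $\langle\,\cdot\,,4\omega_3\rangle$ | 1 | 2 | 3 |

Suppose $b$ is black. Then $\omega_1$ occurs in $\lambda_J$. Every edge crossed by $\delta$ has its white end on $\ell$, so only $\omega_2$ and $\omega_3$ occur in $\operatorname{wt}\delta$. By $(*)$ and the table,
$$\langle\operatorname{wt}\delta,4\omega_1\rangle=\langle\operatorname{wt}\delta,\eta\rangle\le\langle\lambda_J,\eta\rangle<\langle\lambda_J,4\omega_1\rangle .$$
So we take $\xi=\omega_1$. If $b$ is white, exchange $\omega_1$ and $\omega_3$. ∎

*Remark.* One may also require $\gamma$ to cross each edge at most once. View it as a walk in the dual graph and erase its loops. This cannot increase $\langle\operatorname{wt}\gamma,\xi\rangle$.

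*Example.* Let $W$ be one white vertex joined to four black boundary vertices, and let $I=\{1,2\}$. No straight trip returns to $I$, but a $\mathrm{trip}_1$ runs from $b_1$ to $b_2$. The cut alongside it has weight $2\omega_3\not\ge2\omega_1$. This is Case 2, with equality in $(*)$.

## 4. One clasp at a time

For a clasp $I$, let $P_I:X\to X$ be precomposition with the equivariant projector of $V_I$ onto $V(\lambda_I)$, tensored with the identity on the other factors. Different clasps involve different tensor factors, so the $P_I$ are commuting idempotents. We have $\pi_Cf=0$ if and only if $\big(\prod_I P_I\big)f=0$. Diagonalizing the $P_I$ simultaneously gives
$$\ker\pi_C=\sum_{I\in C}\ker P_I. \tag{$**$}$$

**Lemma 4.** *If $W$ has an $I$-cut path $\gamma$ with $\operatorname{wt}\gamma\not\ge\lambda_I$, then $P_I[W]=0$.*

*Proof.* Cut $W$ along $\gamma$. The piece on the side of $I$ is a module map $g:V_I\to V_\gamma$, where $V_\gamma$ is the tensor product of the fundamental modules read along $\gamma$. The invariant $[W]$ factors through $1\otimes g\otimes1$. Every weight of $V_\gamma$ is at most $\operatorname{wt}\gamma$, so $\lambda_I$ is not one of them. Hence $g$ kills $V(\lambda_I)$. ∎

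**Lemma 5.** *At most $\operatorname{rank}P_I$ webs of $\mathcal B$ have no trip returning to $I$.*

*Proof.* The rank of $P_I$ is the multiplicity of the trivial module in
$$V(\lambda_I)\otimes\bigotimes_{j\notin I}V(\omega_{a_j}),$$
which does not depend on the order of the factors. Reducedness and equivalence of webs do not depend on which boundary vertex is numbered first. So we may renumber cyclically and assume that $I=\{1,\dots,s\}$.

Suppose no trip of $W$ returns to $I$. Then every trip from $b_1,\dots,b_s$ ends at a later vertex. So $d=0$ at the corresponding vertices of $W^\circ$, except that the bounce gives $d=1$ at the second vertex of each split pair. For $j\le s$ it follows that $\nu_j(W)$ is $\varepsilon_1$, $-\varepsilon_r$ or $\varepsilon_1+\varepsilon_2$, and in each case $\nu_j(W)=\omega_{a_j}$.

By Fact B, such a web $W\in\mathcal B$ is determined by $\nu_{s+1},\dots,\nu_n$. These are the steps of a walk from $\lambda_I$ to $0$ through dominant weights, with each $\nu_j$ a weight of $V(\omega_{a_j})$. Pieri's rule says that
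$$V(\mu)\otimes V(\omega_a)\cong\bigoplus_\nu V(\mu+\nu),$$
where $\nu$ runs over the weights of $V(\omega_a)$ with $\mu+\nu$ dominant. So the number of such walks is exactly $\operatorname{rank}P_I$. ∎

**Proof of the Theorem.** For a clasp $I$, let $R_I\subseteq\mathcal B$ be the set of webs with a trip returning to $I$. By Proposition 3 and Lemma 4, their invariants lie in $\ker P_I$. They are linearly independent by Fact A, and Lemma 5 gives
$$|R_I|\ge\dim X-\operatorname{rank}P_I=\dim\ker P_I .$$
So they form a basis of $\ker P_I$.

By $(**)$, the kernel of $\pi_C$ is spanned by the invariants of the webs in $R=\bigcup_{I\in C}R_I$. Since $\pi_C$ is surjective, the invariants of the webs in $\mathcal B\setminus R$ map to a basis of its target. These are exactly the webs satisfying (3). This proves the basis statement and (3)⇒(1).

Lemma 4 and $(**)$ give (1)⇒(2), and Proposition 3 gives (2)⇒(3). ∎

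The same proof applies to the group $\mathrm{SL}_r(\mathbb C)$.
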